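\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obsr}[theorem]{Observation}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\HED}{\textsc{$\hh$-Edge Deletion}\xspace}
\newcommand{\LES}{\textsc{$(k,r)$-Layered Edge Separator}\xspace}
\newcommand{\kSES}{\textsc{$k$-Subset Edge Separator}\xspace}
\newcommand{\UML}{\textsc{Uniform Metric Labeling}\xspace}
\newcommand{\NPS}{\textsc{Noisy Planar $k$-SAT($\delta$)}\xspace}

\begin{document}

\title{\bf Losing Treewidth Without Degree Bounds}
\author{Claude}
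\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an edge-weighted graph becomes planar once an unknown set of edges, carrying a $\delta$ fraction of the weight, is removed. We show how to make it planar by removing a $7\delta+\eps$ fraction, in deterministic time $f(\eps)$ times a polynomial. The same holds for every proper minor-closed class, with a constant that depends only on the class. Earlier guarantees of this kind either lose a factor that grows with the number of vertices or need bounded degree.

The remaining graph also has bounded treewidth. As a consequence, every maximum constraint satisfaction problem on a nearly minor-free instance can be solved with additive loss $O(\delta)+\eps$. This removes the logarithmic loss of Bansal, Reichman and Umboh, and the degree assumption of Gupta, Lee, Li, Manurangsi and W{\l}odarczyk, for noisy planar satisfiability. A loss linear in $\delta$ is unavoidable unless $\mathrm{P}=\mathrm{NP}$.

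Our main tool is an approximation algorithm for a partitioning problem with nested separation constraints. Its ratio depends neither on the number of constraints nor on the size of the pieces.
\end{abstract}

\section{Introduction}

Fix a minor-closed class of graphs $\hh$. An instance of \HED is a graph $G$ with edge weights $w$, and a solution is an edge set $Z$ with $G\sm Z\in\hh$. We write $\OPT$ for the least weight of a solution and $W$ for the total weight of $G$. When $\hh$ is the class of planar graphs, this is the edge version of \textsc{Minimum Planarization}, and its complement is \textsc{Maximum Planar Subgraph}.

One reason to study these problems is that algorithms for planar graphs are brittle. Baker's technique~\cite{Baker94} removes an $\eps$ fraction of the weight of a planar graph and leaves bounded treewidth, which gives approximation schemes for many problems. A few arbitrary extra edges invalidate its analysis. For inputs with $\OPT=\delta W$ one would like to reach bounded treewidth by removing an $O(\delta)+\eps$ fraction of the weight.

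The known approach is to approximate the cheapest way of reaching treewidth $t=\Theta(1/\eps)$, which costs at most $(\delta+\eps)W$. Three algorithms are available for this.
\begin{itemize}
\item Bansal, Reichman and Umboh~\cite{BRU17} round a linear program and lose a factor $O(\log n\log\log n)$. The guarantee is void when $\delta$ is a constant, however small.
\item Gupta, Lee, Li, Manurangsi and W{\l}odarczyk~\cite{GLLMW19} lose only a factor $3+\eps$ on unweighted graphs, but their running time is exponential in the maximum degree. They ask whether this dependence can be removed.
\item W{\l}odarczyk~\cite{Wlo25} allows vertex weights, and hence, by subdividing edges, arbitrary edge weights and degrees. His ratio grows faster than $t$, and it multiplies the term $\eps W$ as well, so nothing is gained here.
\end{itemize}
For graphs of unbounded degree we are not aware of any earlier algorithm whose loss is independent of $n$ and tends to zero with $\delta$. Can a nearly planar graph be repaired without any assumption on its degrees? We show that it can, with a loss linear in $\delta$.

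\subsection{Our Results}

Every proper minor-closed class excludes some complete bipartite graph $K_{h,m}$ with $3\le h\le m$. Our constants depend only on the smaller side $h$. Let
\[
c_h=2(h-1)(h-2)+2,\qquad c'_h=2^{\binom{h-1}{2}+2}-2,
\]
so that $c_3=c'_3=6$. Throughout, $\poly$ denotes a fixed polynomial in the input length.

\subsubsection{Edge Deletion Problems}

\begin{theorem}\label{thm:main}
Let $3\le h\le m$ and $\eps>0$. Given an edge-weighted graph $G$, let $\OPT$ be the least weight of an edge set whose removal leaves no $K_{h,m}$ minor. In deterministic time $f(h,m,\eps)\cdot\poly$ one can find $Z\subseteq E(G)$ such that $G\sm Z$ has treewidth at most $f(h,m,\eps)$ and
\[
w(Z)\le c'_h\cdot\OPT+\eps W .
\]
A randomized algorithm achieves $\mathbb{E}[w(Z)]\le c_h\cdot\OPT+\eps W$.
\end{theorem}

Solving the remaining instance exactly gives the following.

\begin{corollary}\label{cor:hed}
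Let $\hh$ be a minor-closed class that excludes $K_{h,m}$, and let $\eps>0$. In time $f(\hh,\eps)\cdot\poly$ one can find a solution to weighted \HED of weight at most $(c'_h+1)\OPT+\eps W$, or a random solution of expected weight at most $(c_h+1)\OPT+\eps W$. For planar graphs, and for the graphs embeddable in any fixed surface, the deterministic bound is $7\cdot\OPT+\eps W$.
\end{corollary}

Thus, if a graph has a planar subgraph with a $1-\delta$ fraction of its weight, we find one with a $1-7\delta-\eps$ fraction.

We next turn to constraint satisfaction. The \emph{factor graph} of an instance joins each constraint to its variables, and we give each edge the weight of its constraint.

\begin{corollary}\label{cor:csp}
Fix a domain size, an arity, integers $3\le h\le m$, and $\eps>0$. Consider a weighted constraint satisfaction instance of total weight $1$ whose factor graph becomes $K_{h,m}$-minor-free after deleting edges of weight $\delta$. In deterministic polynomial time one can find an assignment whose value is within $c'_h\delta+\eps$ of the optimum.
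\end{corollary}

The problem \NPS of~\cite{BRU17} is the case of an unweighted $k$-CNF formula and a planar factor graph with extra edges. There we lose a $6\delta+\eps$ fraction of the clauses. The loss was $O(\eps+\delta\log M\log\log M)$ for $M$ clauses in~\cite{BRU17}. It was $O(\eps+\delta)$ in~\cite{GLLMW19}, provided that every variable occurs a bounded number of times. The linear dependence on $\delta$ is optimal (Observation~\ref{obs:hard}).

These results answer the question of~\cite{GLLMW19} fully for its application to noisy instances, but only partly for \HED itself. Corollary~\ref{cor:hed} has an additive term, so it is a constant-factor approximation only when $\OPT=\Omega(W)$, and its constant grows with $h$. We do not know how to remove either restriction.

\subsubsection{Layered Separators}

Theorem~\ref{thm:main} comes from a partitioning problem for which we obtain a purely multiplicative guarantee.

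\begin{defn}
Let $V(G)$ be partitioned into \emph{levels} $V_1,\dots,V_L$, and put $X_j=V_{j+1}\cup\dots\cup V_L$. A \emph{$j$-component} of $G$ is a connected component of $G\sm X_j$. Given integers $k$ and $r$, the graph is \emph{$j$-separated} if every $j$-component contains at most $k$ vertices of $V_j$ and has at most $r$ neighbors in $X_j$. It is \emph{$(k,r)$-layered} if it is $j$-separated for every $j$. The \LES problem asks for a minimum-weight edge set whose removal makes $G$ $(k,r)$-layered.
\end{defn}

Each level imposes one constraint in the style of the \kSES problem of~\cite{GLLMW19}. Solving the levels one at a time gives an $O(L)$-approximation, since a single edge of the optimum may be useful at all levels. We remove the dependence on $L$.

\begin{theorem}\label{thm:les}
Let $r\ge2$, $q=\binom r2$ and $\eta>0$. In time $f(k,r,\eta)\cdot\poly$, \LES admits a deterministic $2(1+\eta)(2^{q+1}-1)$-approximation, and a randomized $2(1+\eta)(2q+1)$-approximation in expectation.
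\end{theorem}

\subsection{Techniques}

\paragraph{From edge deletion to layers.}
We assign vertices to levels by weighted degree. Discarding a small fraction of the weight creates a large multiplicative gap between consecutive levels. In a minor-free graph each level can be broken into light pieces at small cost. If the graph excludes $K_{h,m}$, the number of pieces with $h$ or more neighbors above them is linear in the number of vertices above them. Because of the gap, these pieces are cheap to destroy. Hence the optimum extends to a $(k,h-1)$-layered solution with respect to levels that the algorithm knows. Here $k$ depends on $\eps$ but $h-1$ does not, and only $h-1$ enters the ratio in Theorem~\ref{thm:les}.

\paragraph{Approximating all levels.}
We treat the levels from the bottom up. At level $j$ we compute a $2(1+\eta)$-approximate solution $Z$ for that level alone. The task is to make the optimum of the remaining instance fall by $\Omega(w(Z))$.

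Let $K$ be a resulting $j$-component. Let $b_K$ be the weight that $Z$ spends on its boundary, and let $s_K$ be the weight that the optimum spends inside it. For each $K$ we may either isolate it as $Z$ does or follow the optimum inside it, and every combination of these choices solves level $j$. So, apart from edges that it shares with the optimum, $Z$ costs $O(\sum_K\min\{b_K,s_K\})$.

Higher levels see $K$ only through which pairs of its at most $r$ neighbors it connects. We therefore spend an additional $O_r(b_K)$ as an advance payment on the cheapest ways to disconnect such pairs. Whatever the optimum needed $K$ for, its cost there falls by $\min\{b_K,s_K\}$.

\paragraph{Sources of the ideas.}
The gaps come from the shifting technique~\cite{Baker94}. Our algorithm for one level adapts the degree reduction and the reduction to \UML from~\cite{GLLMW19}. The advance payments are in the spirit of the local ratio method~\cite{BE85}. Their randomized form buys a partial solution with probability inversely proportional to its weight, as W{\l}odarczyk~\cite{Wlo25} does for protrusions. The new step is the comparison with mixed solutions (Claim~\ref{claim:hybrid}), which lets these payments certify an approximation for a whole level at once.

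\subsection{Related Work}

For vertex deletion to minor-closed classes of bounded treewidth, Fomin et al.~\cite{FLMS12} gave a constant-factor approximation, and Gupta et al.~\cite{GLLMW19} made the ratio logarithmic in the treewidth. With weights, polylogarithmic ratios~\cite{ALMSZ18,BRU17} preceded the constant of~\cite{Wlo25}.

For planarization, Chekuri and Sidiropoulos~\cite{CS13} found solutions of size polynomial in $\OPT$, $\log n$ and the maximum degree. Kawarabayashi and Sidiropoulos gave a polylogarithmic approximation for unweighted vertex deletion in quasi-polynomial time~\cite{KS17}, and for bounded-degree graphs in polynomial time~\cite{KS19}. Passing from vertex deletion to edge deletion in the direct way costs a factor equal to the maximum degree. \textsc{Maximum Planar Subgraph} is APX-hard and admits a $4/9$-approximation in the unweighted case~\cite{CFFK98}.

Magen and Moharrami~\cite{MM09} studied \textsc{Independent Set} on minor-free graphs with added noise, and Bansal et al.~\cite{BRU17} extended this line of work to satisfiability.

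\section{Preliminaries}

Graphs are simple, and weights are nonnegative integers written in binary. For a set $S$ of vertices or edges, $G\sm S$ is the graph obtained by deleting $S$. For a vertex set $K$, $N_G(K)$ is the set of vertices outside $K$ with a neighbor in $K$. We identify a component with its vertex set.

\paragraph{Treewidth and minors.}
We use the standard definitions and three known facts.

\begin{theorem}[\cite{DeVos04}]\label{thm:devos}
For every graph $M$ and integer $p\ge2$ there is $t$ such that the vertices of any $M$-minor-free graph can be partitioned into $p$ sets, the deletion of any one of which leaves treewidth at most $t$.
\end{theorem}

\begin{theorem}[\cite{Mader67}]\label{thm:mader}
For every graph $M$ there is $\gamma$ such that every nonempty $M$-minor-free graph has a vertex of degree at most $\gamma$.
\end{theorem}

\begin{theorem}[\cite{ALS91,Bod96}]\label{thm:mso}
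On graphs of treewidth at most $t$, a minimum-weight edge set satisfying a monadic second-order formula $\varphi$ can be found in time $f(t,\varphi)\cdot\poly$.
\end{theorem}

\paragraph{Metric labeling.}
An instance of \UML consists of an edge-weighted graph, a set of labels, and a nonnegative (possibly infinite) cost for giving each label to each vertex. A labeling pays the costs of the chosen labels, plus the weight of the edges whose ends have different labels.

\begin{theorem}[\cite{KT02}]\label{thm:uml}
\UML has a deterministic polynomial-time $2$-approximation.
\end{theorem}

\section{Layered Edge Separator}

In this section we prove Theorem~\ref{thm:les}. The levels and the integers $k\ge1$ and $r\ge2$ are fixed, and $q=\binom r2$. We have $X_0=V(G)$, so every graph is $0$-separated. Deleting edges preserves being $j$-separated.

\begin{lemma}\label{lem:tw}
Let $G$ be $i$-separated for all $i\le j$, and let $K$ be a $j$-component. The graph on $K\cup N_G(K)$ formed by the edges with an end in $K$ has treewidth less than $k+r$. In particular, a $(k,r)$-layered graph has treewidth less than $k+r$.
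\end{lemma}

\begin{proof}
By induction on $j$ we build a tree decomposition with root bag $(K\cap V_j)\cup N_G(K)$, which has size at most $k+r$. This bag contains $N_G(K')$ for every $(j-1)$-component $K'\subseteq K$, so we may attach to it the roots of the decompositions for these components. An edge with an end in $K$ either has an end in some $K'$ or has both ends in the root bag. The last assertion is the case $j=L$.
\end{proof}

The \emph{torso} $T_j(G)$ is the graph on $X_j$ in which $a$ and $b$ are adjacent if $G$ has an $a$--$b$ path with no interior vertex in $X_j$. Once level $j$ is separated, higher levels depend only on the torso.

\begin{lemma}\label{lem:torso}
Let $G$ and $G'$ have the same vertices and levels, and let $i>j$. Suppose that $G'$ is $j$-separated, $G$ is $i$-separated, and $T_j(G')\subseteq T_j(G)$. Then $G'$ is $i$-separated.
\end{lemma}

\begin{proof}
Let $K'$ be an $i$-component of $G'$. If $K'$ misses $X_j$, then it is a $j$-component, so it has no vertex of $V_i$ and at most $r$ neighbors.

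Otherwise $K'\cap X_j$ is connected in $T_j(G')$, and every vertex of $N_{G'}(K')$ is adjacent to it in $T_j(G')$. Both facts then hold in $T_j(G)$. Hence $K'\cap X_j$ lies in one $i$-component $K$ of $G$, and $N_{G'}(K')\subseteq N_G(K)$. As $V_i\subseteq X_j$, the bounds for $K$ imply those for $K'$.
\end{proof}

\subsection{A Single Level}

\begin{lemma}\label{lem:single}
Let $G$ be $(j-1)$-separated. In deterministic time $f(k,r,\eta)\cdot\poly$ one can find an edge set whose removal makes $G$ $j$-separated, and whose weight is at most $2(1+\eta)$ times the minimum.
\end{lemma}

\begin{proof}
We first limit the number of possible components, and then use them as labels.

For an edge $ab$ of $T_{j-1}(G)$ with an end in $V_j$, let $\lambda(ab)$ be the weight of a minimum $a$--$b$ cut in $G\sm(X_{j-1}\sm\{a,b\})$. Deleting this cut removes $ab$ from the torso. Put $s=k+r$ and $\Delta=s+\lceil 2qs/\eta\rceil$. Each $a\in V_j$ lists its incident torso edges in nonincreasing order of $\lambda$. Such an edge is \emph{heavy} if it is among the first $\Delta$ in the list of each of its ends in $V_j$.

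Let $Y$ be an optimal solution. Let $Q$ be the set of edges of $T_{j-1}(G)$ that have an end in $V_j$ and are missing from $T_{j-1}(G\sm Y)$. For $ab\in Q$, we obtain an $a$--$b$ cut of the above kind by taking the edge $ab$ of $G$, if there is one, and the edges of $Y$ that have an end in a $(j-1)$-component adjacent to both $a$ and $b$. All these edges lie in $Y$. A $(j-1)$-component has at most $q$ pairs of neighbors, so
\[
\lambda(Q)\le q\cdot w(Y).
\]
A vertex $a\in V_j$ has at most $s$ incident edges in $T_{j-1}(G\sm Y)$. If one of them comes after position $\Delta$ in the list of $a$, then at least $2qs/\eta$ edges of $Q$ precede it. So the surviving edges after position $\Delta$ have total $\lambda$-value at most $\frac{\eta}{2q}$ times that of the edges of $Q$ at $a$. Summing over $a$, the surviving edges that are not heavy have total $\lambda$-value at most $\frac{\eta}{q}\lambda(Q)\le\eta\, w(Y)$. Adding their cuts to $Y$ gives a solution $Y'$ with $w(Y')\le(1+\eta)w(Y)$, such that every edge of $T_{j-1}(G\sm Y')$ with an end in $V_j$ is heavy.

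Now define an instance of \UML on $G\sm X_j$. There is a label $(C,N)$ for each nonempty $C\subseteq V_j$ of size at most $k$ that is connected by heavy edges, and each set $N\subseteq X_j$ of at most $r$ vertices joined to $C$ by heavy edges. Each vertex of $V_j$ meets at most $\Delta$ heavy edges, so there are $f(k,r,\eta)\cdot n$ such labels and they are easy to list. There is one further label $\bot$. A vertex $v\in V_j$ may only take labels $(C,N)$ with $v\in C$, and other vertices may take any label. Giving $v$ an allowed label $(C,N)$ costs the weight of the edges from $v$ to $X_j\sm N$. Giving it $\bot$, when allowed, costs nothing.

Given a labeling of finite cost, delete all edges that it pays for. Every resulting $j$-component has a single label. If the label is $(C,N)$, the vertices of the component in $V_j$ lie in $C$ and its neighbors lie in $N$. If the label is $\bot$, the component misses $V_j$. It then lies in a $(j-1)$-component of $G$ and has at most $r$ neighbors. So the labeling gives a solution of the same cost.

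Conversely, label each $j$-component $K$ of $G\sm Y'$ by $(K\cap V_j,\,N_{G\sm Y'}(K))$ if it meets $V_j$, and by $\bot$ otherwise. These labels exist by the choice of $Y'$, and the labeling pays only for edges of $Y'$. Theorem~\ref{thm:uml} completes the proof.
\end{proof}

\subsection{All Levels}

\begin{proof}[Proof of Theorem~\ref{thm:les}]
The algorithm runs in rounds $j=1,\dots,L$. It deletes edges, and its deterministic version also lowers weights. At the start of round $j$ the current graph $G$ is $i$-separated for all $i<j$. We write $w$ for the current weights.

Round $j$ first deletes the set $Z$ given by Lemma~\ref{lem:single}. Put $G'=G\sm Z$. For each $j$-component $K$ of $G'$, let $E_K$ be the set of edges of $G'$ with an end in $K$, and let $b_K$ be the weight of the edges of $Z$ with an end in $K$. The sets $E_K$ are disjoint, and
\begin{equation}\label{eq:budget}
\sum_K b_K\le 2w(Z).
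\end{equation}
A set $Y\subseteq E_K$ \emph{cuts} a pair $\{a,b\}\subseteq N_{G'}(K)$ if it meets every $a$--$b$ path in $G'$ whose interior is nonempty and lies in $K$. There are at most $q$ such pairs. For every $K$, the round then makes one of the following advance payments.

\begin{itemize}
\item \emph{Deterministic version.} For each nonempty set $Q$ of pairs, compute a minimum-weight set $Y_Q\subseteq E_K$ that cuts all pairs in $Q$. This is possible by Lemma~\ref{lem:tw} and Theorem~\ref{thm:mso}. Choose integers $0\le\ell_Q(e)\le w(e)$, supported on $Y_Q$, with sum $\min\{b_K,w(Y_Q)\}$. Finally, lower the weight of each $e\in E_K$ by $\max_Q\ell_Q(e)$.
\item \emph{Randomized version.} For each pair $\{a,b\}$, compute a minimum-weight set $Y_{ab}\subseteq E_K$ that cuts it. Draw $\theta_K$ uniformly from $(0,1]$, and delete every $Y_{ab}$ with $\theta_K\cdot w(Y_{ab})\le b_K$.
\end{itemize}

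After round $L$ the graph is $(k,r)$-layered, and we output all deleted edges.

The \emph{payment} of a round is the current weight of the edges that it deletes, plus the total amount by which it lowers weights. The original weight of the output is at most the sum of the payments. The advance payment for $K$ is at most $(2^q-1)b_K$ in the deterministic version, and at most $q\,b_K$ in expectation in the randomized one. By~\eqref{eq:budget}, the expected payment of the round is at most
\begin{equation}\label{eq:pay}
\beta\cdot w(Z),\qquad\text{where }\beta=2^{q+1}-1\text{ or }\beta=2q+1\text{ respectively.}
\end{equation}
Here and below, expectations are conditioned on the earlier rounds.

For the analysis we maintain a set $S$ of edges of the current graph such that $G\sm S$ is $(k,r)$-layered. Initially $S$ is an optimal solution. In round $j$ put
\[
s_K=w(S\cap E_K),\qquad g=w(S\cap Z)+\sum_K\min\{b_K,s_K\}.
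\]

\begin{claim}\label{claim:hybrid}
$w(Z)\le 2(1+\eta)\,g$.
\end{claim}

\begin{proof}
Build an edge set $Y$ as follows. Start with $S\cap Z$. For each $K$ with $b_K\le s_K$, add all edges of $Z$ with an end in $K$. For each other $K$, add $S\cap E_K$. Then $w(Y)\le g$, so by Lemma~\ref{lem:single} it suffices to show that $G\sm Y$ is $j$-separated.

A set $K$ with $b_K\le s_K$ has the same incident edges in $G\sm Y$ as in $G'$. It is therefore a $j$-component of $G\sm Y$ and satisfies both bounds. Any other $j$-component $C$ of $G\sm Y$ lies in the union of the sets $K$ with $b_K>s_K$. An edge of $G$ with an end in $C$ belongs either to $Z$ or to $E_K$ for such a $K$. In both cases, if it is in $S$ then it is in $Y$. So all edges of $G\sm Y$ with an end in $C$ are present in $G\sm S$. Hence $C$ lies in a $j$-component of $G\sm S$ that is adjacent to all neighbors of $C$, and both bounds hold for $C$.
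\end{proof}

\begin{claim}\label{claim:gain}
The set $S$ can be updated so that its removal makes the graph at the end of the round $(k,r)$-layered, and its current weight falls by at least $g$ in expectation.
\end{claim}

\begin{proof}
First discard $S\cap Z$, which saves $w(S\cap Z)$. The graph $G'\sm S$ is $(k,r)$-layered. Let $Q_K$ be the set of pairs cut by $S\cap E_K$.

In the deterministic version, replace $S\cap E_K$ by $Y_{Q_K}$, where $Y_\emptyset=\emptyset$. Before the weights are lowered we have $w(Y_{Q_K})\le s_K$. Afterwards its weight is at most $\max\{0,s_K-b_K\}$. This saves at least $\min\{b_K,s_K\}$.

In the randomized version, every pair $\{a,b\}\in Q_K$ has $w(Y_{ab})\le s_K$. So if $\theta_Ks_K\le b_K$, the algorithm itself cuts all pairs in $Q_K$, and in that case we discard $S\cap E_K$. This saves $\min\{b_K,s_K\}$ in expectation. We also discard any other edges of $S$ that the algorithm has deleted.

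Let $G''$ be the graph at the end of the round with the updated $S$ removed. It is a subgraph of $G'$, so it is $i$-separated for all $i\le j$. An edge $ab$ of $T_j(G'')$ comes either from an edge inside $X_j$, which is also in $G'\sm S$, or from a path whose interior lies in a single $K$. In the second case $\{a,b\}\notin Q_K$, so $G'\sm S$ has such a path too. Thus $T_j(G'')\subseteq T_j(G'\sm S)$. By Lemma~\ref{lem:torso}, $G''$ is $i$-separated for all $i>j$.
\end{proof}

By~\eqref{eq:pay} and the two claims, the expected payment of each round is at most $2(1+\eta)\beta$ times the expected fall in the weight of $S$. That weight starts at the optimum and stays nonnegative. Summing over the rounds proves the theorem.
\end{proof}

\section{Edge Deletion}

We now reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:les}. Fix $3\le h\le m$. In this section, \emph{minor-free} means $K_{h,m}$-minor-free, and constants may depend on $h$ and $m$.

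\subsection{Separating Minor-Free Graphs}

The first lemma breaks a minor-free graph into light pieces when some vertices of small degree may not be deleted. These vertices will represent the components of lower levels. It is essential that the bound depends only on the largest weight, and not on the smallest.

\begin{lemma}\label{lem:pieces}
For all $r\ge0$ and $\eta\in(0,1]$ there is an integer $B=B(r,\eta)$ with the following property. Let $J$ be a minor-free graph whose vertices are partitioned into $T$ and $U$, where $U$ is independent and its vertices have degree at most $r$. Let $d\colon T\to[0,D]$. Then there is $I\subseteq T$ with $d(I)\le\eta\, d(T)$ such that every component $K$ of $J\sm I$ has $d(K\cap T)\le BD$.
\end{lemma}

\begin{proof}
We use induction on $r$. Isolated vertices of $U$ can be ignored.

For $r=0$ we may thus assume $U=\emptyset$. By Theorem~\ref{thm:devos} with $p=\lceil2/\eta\rceil$, deleting weight at most $\frac\eta2d(T)$ leaves treewidth at most $t=t(\eta)$. We continue with a weighted form of the cutting argument in~\cite{GLLMW19}. Put $B=\lceil2(t+1)/\eta\rceil$ and root a tree decomposition of width $t$. While the remaining weight exceeds $BD$, take a lowest node such that the remaining vertices in the bags of its subtree weigh more than $BD$. Delete its bag and set aside the other vertices of the subtree. Each component set aside lies in the subtree of one child, so it weighs at most $BD$. There are at most $d(T)/(BD)$ steps, and each deletes weight at most $(t+1)D$. Together they delete at most $\frac\eta2d(T)$.

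Let $r\ge1$. Contract each vertex of $U$ into one of its neighbors, its \emph{owner}. This gives a minor-free graph $J'$ on $T$. The case $r=0$ gives $I_1\subseteq T$ with $d(I_1)\le\frac\eta2d(T)$, such that the components of $J'\sm I_1$ weigh at most $D'=B(0,\eta/2)D$. Call such a component, together with the vertices of $U$ that it owns, a \emph{piece}. Each piece is connected in $J$, and its vertices in $U$ have all their neighbors in the piece or in $I_1$.

In $J\sm I_1$, contract each piece to a single vertex of the same total weight. The vertices of $U$ that remain were owned by $I_1$, so they now have degree at most $r-1$. By induction we can delete pieces of total weight at most $\frac\eta2d(T)$ so that all components weigh at most $B(r-1,\eta/2)D'$. Let $I$ consist of $I_1$ and the vertices of $T$ in the deleted pieces. The vertices of $U$ in those pieces are isolated in $J\sm I$. So $I$ is as required, with $B=B(r-1,\eta/2)\,B(0,\eta/2)$.
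\end{proof}

The second lemma is a standard counting argument.

\begin{lemma}\label{lem:rich}
There is a constant $C\ge1$ such that, for every minor-free graph $G$ and every $X\subseteq V(G)$, at most $C|X|$ components of $G\sm X$ have $h$ or more neighbors.
\end{lemma}

\begin{proof}
Start with the edgeless graph $F$ on $X$ and go through these components. If the current component has two neighbors that are not yet adjacent in $F$, join one such pair. The final graph $F$ is a minor of $G$. By Theorem~\ref{thm:mader}, it has at most $\gamma|X|$ edges and at most $\gamma^{h-1}|X|$ cliques of size $h$. So at most $\gamma|X|$ components add an edge. The neighborhood of every other one contains a clique of size $h$ of $F$. Each such clique occurs for fewer than $m$ components, since otherwise $G$ has a $K_{h,m}$ minor. Take $C=\gamma+m\gamma^{h-1}$.
\end{proof}

\subsection{Proof of the Main Theorem}

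\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=h-1$. Let $c=c'_h$ for the deterministic algorithm and $c=c_h$ for the randomized one, so that the ratio in Theorem~\ref{thm:les} is $(1+\eta)c$. We may assume $\eps\le1$. With $B$ and $C$ from Lemmas~\ref{lem:pieces} and~\ref{lem:rich}, set
\[
\eta=\frac{\eps}{7c+2},\qquad p=\lceil1/\eta\rceil,\qquad B=B(r,\eta),\qquad \Gamma=\lceil4BC/\eta\rceil,\qquad k=B\,\Gamma^{p}.
\]
Delete all edges of weight zero and ignore isolated vertices. Let $d(v)\ge1$ be the total weight of the edges at $v$. These values stay fixed from now on, and they sum to $2W$.

\paragraph{The algorithm.}
The \emph{class} of $v$ is $\lfloor\log_\Gamma d(v)\rfloor$. Choose $a\in\{0,\dots,p-1\}$ such that the vertices whose class is congruent to $a$ modulo $p$ have total $d$-value at most $2W/p$. Delete their edges, at cost at most $2\eta W$, and discard these vertices. Call the resulting graph $G_0$.

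For $j\ge1$, let $V_j$ consist of the vertices whose class lies strictly between $a+(j-2)p$ and $a+(j-1)p$. There are $O(\log W)$ levels. With $D_j=\Gamma^{a+(j-1)p}$ we have
\begin{equation}\label{eq:gap}
D_j/\Gamma^{p}\le d(v)\le D_j\quad\text{for }v\in V_j,\qquad\qquad d(v)\ge\Gamma D_j\quad\text{for }v\in X_j .
\end{equation}
Run Theorem~\ref{thm:les} on $G_0$ with these levels, and return all deleted edges. By Lemma~\ref{lem:tw}, the remaining graph has treewidth less than $k+r$.

\paragraph{A cheap layered solution.}
Let $G^*$ be the minor-free graph obtained from $G_0$ by removing the edges of an optimal solution. For $j=1,2,\dots$ we make $G^*$ $j$-separated by deleting all edges at a set $I_j\subseteq V_j$.

Suppose that $G^*$ is already $(j-1)$-separated. In $G^*\sm X_j$, contract each $(j-1)$-component to a vertex. These vertices are independent and have degree at most $r$. Lemma~\ref{lem:pieces}, with $T=V_j$ and $D=D_j$, gives $I\subseteq V_j$ with $d(I)\le\eta\, d(V_j)$ such that every component $K$ of $G^*\sm(X_j\cup I)$ has $d(K\cap V_j)\le BD_j$. By~\eqref{eq:gap}, each such $K$ has at most $k$ vertices of $V_j$.

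By Lemma~\ref{lem:rich}, applied to $G^*\sm I$ and $X_j$, at most $C|X_j|$ of these components have more than $r$ neighbors in $X_j$. Let $I_j$ consist of $I$ and the vertices of $V_j$ in those components. Then
\[
d(I_j)\le\eta\, d(V_j)+BC\cdot D_j|X_j| .
\]
After the edges at $I_j$ are deleted, every $j$-component of $G^*$ is of one of three kinds: an isolated vertex of $I_j$, one of the sets $K$ with at most $r$ neighbors, or a $(j-1)$-component. So $G^*$ is $j$-separated.

The numbers $D_j$ at least double from one level to the next. By~\eqref{eq:gap},
\[
\sum_jD_j|X_j|\;\le\;\sum_v\ \sum_{j:\,\Gamma D_j\le d(v)}D_j\;\le\;\sum_v\frac{2d(v)}{\Gamma}\;\le\;\frac{4W}{\Gamma}.
\]
Hence $\sum_jd(I_j)\le2\eta W+4BCW/\Gamma\le3\eta W$. The \LES instance therefore has a solution of weight at most $\OPT+3\eta W$.

\paragraph{The total cost.}
Since $\OPT\le W$ and $\eta\le1$, the (expected) weight of the output is at most
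\[
2\eta W+(1+\eta)\,c\,(\OPT+3\eta W)\;\le\; c\cdot\OPT+(7c+2)\eta W\;=\;c\cdot\OPT+\eps W. \qedhere
\]
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:hed}]
Every solution to \HED leaves a $K_{h,m}$-minor-free graph. So Theorem~\ref{thm:main} gives a set $Z$ of weight at most $c'_h\OPT+\eps W$, or of expected weight at most $c_h\OPT+\eps W$, such that $G\sm Z$ has bounded treewidth. The class $\hh$ has finitely many excluded minors~\cite{RS04}, so Theorem~\ref{thm:mso} solves \HED exactly on $G\sm Z$. This costs at most $\OPT$ more. Finally, by Euler's formula, graphs of Euler genus at most $g$ exclude $K_{3,2g+3}$, so for them $h=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:csp}]
If the arity is $\alpha$, the factor graph has total weight at most $\alpha$. Apply Theorem~\ref{thm:main} with $\eps/\alpha$, after scaling the weights to integers, and drop every constraint that loses an edge. The dropped constraints weigh at most $c'_h\delta+\eps$. The remaining factor graph has bounded treewidth, so dynamic programming finds an assignment that is optimal for the remaining constraints. Its value is at least the original optimum minus the dropped weight.
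\end{proof}

\subsection{Inapproximability}

A padding argument shows that the dependence on $\delta$ in Corollary~\ref{cor:csp} is right up to a constant factor.

\begin{obsr}\label{obs:hard}
For every fixed $\delta\in(0,1]$, it is NP-hard to distinguish satisfiable instances of \textsc{Noisy Planar $3$-SAT($\delta$)} from instances in which every assignment violates at least a $\delta/17$ fraction of the clauses.
\end{obsr}

\begin{proof}
For every $\eta>0$, it is NP-hard to distinguish satisfiable $3$-CNF formulas with $M$ clauses from formulas in which every assignment violates $(1/8-\eta)M$ clauses~\cite{Has01}. Deleting at most two edges per clause turns the factor graph into a forest. Add clauses on fresh variables until there are $\lceil2M/\delta\rceil$ clauses in all. The result is an instance with noise $\delta$. The violated fraction in the second case tends to $(1/8-\eta)\delta/2$ as $M$ grows, which exceeds $\delta/17$ for small $\eta$.
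\end{proof}

\end{document}
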